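\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\title[Symplectic actions preserving no complex structure]{Symplectic finite group actions on K\"ahler surfaces which preserve no complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17, 57K43; Secondary 14J29, 53D35}
\keywords{Finite group actions, symplectic $4$-manifolds, K\"ahler surfaces, branched coverings, rational blowdown.}

\begin{abstract}
We show that a finite group acting symplectically on a K\"ahler surface need not preserve any complex structure, which answers a question of W.~Chen. For every $n\geq 2$ there are such actions of $\Z_n$ on simply connected surfaces of general type, and every nontrivial finite group has a free action of this kind on some surface of general type. Further examples live on an elliptic surface, and on a complete intersection with its Fubini--Study form. The main examples are built and detected in the resolution of the quotient: a surgery on the branch configuration leaves the covering manifold unchanged, but puts the branch surface in a homological position that no complex curve can occupy.
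\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper concerns the relation between symplectic and holomorphic finite symmetries of K\"ahler surfaces. (Surfaces are compact, and an action on a complex surface means an effective smooth action on the underlying $4$-manifold.) A finite group of automorphisms of a K\"ahler surface preserves a K\"ahler form, obtained by averaging, so every holomorphic action is symplectic. W.~Chen asked about the converse (\cite{C1}, Question 1.4):

\vspace{1.5mm}

{\it Can a finite group act on a K\"ahler surface so as to preserve a symplectic form, but no complex structure?}

\vspace{1.5mm}

We show that it can. Call an action {\it topologically holomorphic} if some homeomorphism onto a complex surface, of either orientation, conjugates it to a holomorphic action. An action which is not topologically holomorphic certainly preserves no complex structure.

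\begin{theorem}\label{t1}
For every $n\geq 2$ there are infinitely many pairwise non-homeomorphic, simply connected, minimal surfaces of general type, each carrying a $\Z_n$-action which preserves a symplectic form and is not topologically holomorphic. The action fixes a connected surface and is free elsewhere.

If $n$ is prime, then no holomorphic $\Z_n$-action on a simply connected complex surface induces the same representation on the intersection lattice, even up to the sign of the form.
\end{theorem}

In the next theorem the invariant symplectic form is the standard K\"ahler form of a familiar surface.

\begin{theorem}\label{t2}
\begin{itemize}
\item[(1)] Let $X$ be the double cover of $\CP^1\times\CP^1$ branched along a smooth curve of bidegree $(12,12)$. Let $\omega$ be a K\"ahler form whose class is a multiple of $K_X$, for instance the K\"ahler--Einstein form. Then $(X,\omega)$ has a symplectic $\Z_4$-action which is not topologically holomorphic.
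\item[(2)] A smooth complete intersection of type $(2,12)$ in $\CP^4$, with the Fubini--Study form, has a symplectic action of $\Z_4\times\Z_6$ which is not topologically holomorphic.
\end{itemize}
\end{theorem}

Without simple connectivity, every group occurs and the action can be free.

\begin{theorem}\label{t3}
For every nontrivial finite group $G$ there are a minimal surface of general type $X$, a K\"ahler form $\omega$, and a free symplectic $G$-action on $(X,\omega)$ such that $X/G$ is not homotopy equivalent to any complex surface. Each proper subgroup of $G$, on the other hand, preserves an $\omega$-compatible complex structure.
\end{theorem}

The case $G=\Z_2$ gives the following.

\vspace{2mm}

\noindent{\bf Corollary:} {\it There is a closed symplectic $4$-manifold which does not have the homotopy type of a complex surface, but which has a K\"ahler double cover.}

\vspace{2mm}

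The phenomenon is not confined to surfaces of general type.

\begin{theorem}\label{t4}
There is a projective surface of Kodaira dimension $1$ with a $\Z_5$-action which preserves a symplectic form but no complex structure.
\end{theorem}

Earlier results on the question pointed mostly the other way. Many symplectic actions on $\CP^2$ and on Hirzebruch surfaces are smoothly equivalent to holomorphic ones (see \cite{C0} and \cite{C1}, Remark 1.8). On the other rational surfaces, minimal symplectic actions obey the same dichotomy as holomorphic ones \cite{CLW}.

Non-holomorphic examples were known once one of the two hypotheses is dropped. If the manifold need not be K\"ahler, there are symplectic $\Z_p$-actions on exotic copies of the rational elliptic surface (\cite{C0}, Example 4.1). If the action need not be symplectic, there are the exotic cyclic actions of Fintushel, Stern and Sunukjian \cite{FSS}, and Baraglia \cite{Bar} has recently shown that certain exotic cyclic actions on the $K3$ surface preserve no complex structure. Chen observed that the actions on $K3$ in \cite{FSS} cannot be made symplectic \cite{C1}. To our knowledge, no example satisfying both hypotheses was known.

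\vspace{1.5mm}

Our approach comes from Chen's study of symplectic Calabi--Yau $4$-manifolds \cite{C2}. There a $G$-manifold $M$ is replaced by the resolution $M_G$ of its quotient, together with the configuration $D\subset M_G$ lying over the singular set. Actions are excluded by showing that the homology classes of $D$ cannot exist, and $M$ is recovered from the pair as a branched covering. Along the way, the symplectic structure is freely modified near the negative definite part of $D$.

We use the same three steps to produce actions. We begin with an elliptic surface containing a configuration $D=B\sqcup E$, where $B$ is a curve of positive square and $E$ is a negative definite chain of spheres. The associated cyclic covering is a complex surface with one rational double point. We then replace a neighborhood of $E$ by a rational homology ball. Upstairs, this exchanges the resolution of the double point for its Milnor fiber, so the covering manifold does not change. Downstairs, $B$ becomes proportional to the canonical class of a manifold lying below the Noether line, and no complex curve can be in that position. Theorems \ref{t3} and \ref{t4} are also proved in the quotient, by means of a fibration.

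\vspace{2mm}

\noindent{\bf Remarks:} (1) The quotient manifolds in Theorem \ref{t1} are not new. They were constructed by Gompf \cite{Go} for $n=2$, and by Fintushel and Stern \cite{FS} in general. The local smoothing is also classical \cite{KSB}, and its interplay with coverings and group actions has been used by Manetti \cite{Man} and by Bauer and Catanese \cite{BC} in situations where the smoothing is globally holomorphic. Here we use it where no equivariant holomorphic smoothing exists.

(2) The manifolds in Theorems \ref{t3} and \ref{t4} are fiber sums with trivial bundles, a known source of non-holomorphic fibrations (cf.\ \cite{Bay}). The point of Theorem \ref{t3} is that their coverings become K\"ahler.

(3) We do not claim that the invariant forms in Theorems \ref{t1} and \ref{t4} are K\"ahler, and our examples say nothing about Kodaira dimension $0$ or $-\infty$.

\vspace{2mm}

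The actions in Theorems \ref{t1}--\ref{t3} differ from holomorphic ones already topologically. This leaves the following.

\vspace{1.5mm}

\noindent{\bf Question:} {\it Can a symplectic finite group action on a simply connected K\"ahler surface be topologically holomorphic without preserving a complex structure?}

\vspace{1.5mm}

Section 2 contains the homological obstruction, and Section 3 the equivariant smoothing. In Section 4 we construct the quotients and identify their coverings. The theorems are proved in Section 5. Standard facts on complex surfaces are taken from \cite{BHPV}.

\section{The branch surface: a homological obstruction}

Let $G=\Z_n$ act smoothly on a closed, connected, oriented $4$-manifold $M$, preserving the orientation. We call the action {\it simple} if it fixes a connected orientable surface $R$ and is free on $M\setminus R$. In this case $Y=M/G$ is a closed oriented $4$-manifold, $R$ descends to an embedded surface $B$, and the pair $(M_G,D)$ is just $(Y,B)$.

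Let $e$ and $\sigma$ be the Euler number and signature of $Y$, and let $g$ be the genus of $B$. We have $B^2=nR^2$, and by \cite{Hi},
\begin{equation}\label{cover}
e(M)=ne-(n-1)(2-2g),\qquad \sigma(M)=n\sigma-\frac{n^2-1}{3n}\,B^2 .
\end{equation}
Set
$$
c=2e+3\sigma,\qquad \chi=\frac{e+\sigma}{4},\qquad k=2g-2-B^2 .
$$
For a complex curve in a complex surface these numbers are $K^2$, $\chi(\cO)$ and $K\cdot B$. We consider the conditions
\begin{equation}\label{obs}
B^2>0,\qquad k>0,\qquad k^2=c\,B^2,\qquad c<2\chi-6 .
\end{equation}

\begin{lemma}\label{numerical}
Assume \eqref{obs}. Then there is no complex surface $Y'$ with a smooth connected curve $B'$ of genus $g$ such that $(e(Y'),\sigma(Y'),B'^2)$ equals $(e,\sigma,B^2)$ or $(e,-\sigma,-B^2)$.
\end{lemma}

\begin{proof}
Note that $c>0$, hence $\chi>3$.

In the second case, $c_1^2(Y')=2e-3\sigma=48\chi-5c>9$ and $c_2(Y')=12\chi-c$. By the Enriques--Kodaira classification, a surface with $c_1^2>9$ is of general type. The Bogomolov--Miyaoka--Yau inequality $c_1^2\leq 3c_2$ then gives $6\chi\leq c$, contrary to \eqref{obs}.

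In the first case, $Y'$ is projective because $B'^2>0$. Its canonical class $K$ satisfies $K^2=c$ and, by adjunction, $K\cdot B'=k$. Hence the class $K-(k/B^2)B'$ is orthogonal to $B'$ and has square $c-k^2/B^2=0$. By the Hodge index theorem it is numerically trivial. The curve $B'$ is nef, being irreducible of positive square, so $K$ is nef with $K^2>0$. Thus $Y'$ is a minimal surface of general type. Noether's inequality gives $c\geq 2p_g-4\geq 2\chi-6$, again contrary to \eqref{obs}.
\end{proof}

\begin{proposition}\label{obstruction}
A simple action satisfying \eqref{obs} is not topologically holomorphic. If moreover $n$ is prime and $M$ is simply connected, then no holomorphic $\Z_n$-action on a simply connected complex surface has the same representation on the intersection lattice, up to the sign of the form.
\end{proposition}

\begin{proof}
A holomorphic action which is topologically conjugate to a simple one is itself simple. Its quotient is a smooth complex surface, and its branch locus is a smooth connected curve. This pair is homeomorphic to $(Y,B)$, which contradicts Lemma \ref{numerical}.

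For the second statement, suppose that such a holomorphic action exists. Its Lefschetz number is $2-2g\neq 0$, so its fixed-point set $F$ is nonempty. By Edmonds (\cite{Ed}, Proposition 2.4), for a prime order action with fixed points on a closed simply connected $4$-manifold, the numbers $b_1(F)$ and $b_0(F)+b_2(F)$, taken with $\Z_n$ coefficients, are determined by the $\Z[G]$-module $H_2$. Comparing with $M$, we get $b_1(F)=2g>0$ and $b_0(F)+b_2(F)=2$. Hence $F$ is a connected curve of genus $g$, and the holomorphic action is simple.

The Euler number and signature of its quotient are read off from the invariant sublattice, and the square of the branch curve is then given by \eqref{cover}. These numbers are $(e,\sigma,B^2)$ or $(e,-\sigma,-B^2)$, so Lemma \ref{numerical} applies.
\end{proof}

\section{Equivariant smoothing of singular points}

The symplectic condition is open, so an isolated hypersurface singularity can be smoothed by a perturbation which is holomorphic only near the singular point.

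\begin{lemma}\label{perturb}
Let $W$ be a K\"ahler threefold, not necessarily compact. Let $s$ be a holomorphic section of a line bundle $L$ which is transverse to the zero section except at finitely many zeros $p_1,\dots,p_r$. Let $h_t$, $0\leq t\leq 1$, be a smooth family of smooth sections of $L$ supported in a fixed compact set. Assume that on a fixed neighborhood of each $p_j$ we have $h_t=c_j(t)e_j$, where $e_j$ is a holomorphic frame and $c_j(t)\in\C\setminus\{0\}$.

Then for all sufficiently small $\epsilon>0$, the sets $\{s=\epsilon h_t\}$ form a smooth family of symplectic submanifolds of $W$. If $W$ is compact, they are symplectomorphic to one another.
\end{lemma}

\begin{proof}
Choose a small ball around $p_j$ in which $p_j$ is the only critical point of the holomorphic function $s/e_j$. In this ball our set is the regular level $s/e_j=\epsilon c_j(t)$, which is a complex submanifold.

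Outside slightly smaller balls, $s$ is transverse to the zero section and its zero set is complex, hence symplectic. Both properties survive a $C^1$-small perturbation with compact support, uniformly in $t$. The last statement follows from Moser's theorem, since the forms are restrictions of one closed form on $W$.
\end{proof}

Let $G=\Z_n$ act on $\C^3$ by
\begin{equation}\label{local}
(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,\zeta z),\qquad \zeta^n=1 .
\end{equation}
The action is free away from the origin and preserves the function $s=xy-z^n$. The origin of $\{s=0\}$ is an $A_{n-1}$ singularity. Writing $(x,y,z)=(u^n,v^n,uv)$, one sees that its quotient by $G$ is the cyclic quotient singularity $\frac{1}{n^2}(1,n-1)$.

\begin{lemma}\label{smoothing}
Let $X_0$ be a normal projective surface with a holomorphic action of $G=\Z_n$. Assume that $X_0$ has a single singular point $x_0$, near which it is equivariantly isomorphic to $\{s=0\}$ with the action \eqref{local}. Let $X$ be the minimal resolution.

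Then $X$ carries a smooth $G$-action which preserves a symplectic form and agrees with the given action outside a regular neighborhood $U$ of the exceptional curves. On $U$ the action is free, and $U/G$ is a rational homology ball.
\end{lemma}

\begin{proof}
Embed $X_0$ equivariantly in a projective space on which $G$ acts unitarily, and take the invariant affine chart centered at $x_0$, where $G$ acts linearly. Near $x_0$ the embedding is an equivariant map from $\{s=0\}$ to this chart. Extend it holomorphically to a ball $W\subset\C^3$ and average over $G$. The Zariski tangent space of $\{s=0\}$ at the origin is all of $\C^3$, so after shrinking $W$ the extension is an immersion. Pulling back the Fubini--Study form, we obtain an invariant K\"ahler form on $W$ which agrees on $\{s=0\}$ with that of $X_0$.

Let $\rho$ be an invariant function with compact support in $W$, equal to $1$ near the origin. Form $X_\epsilon$ from $X_0$ by replacing $\{s=0\}$ with
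$$
A_\epsilon=\{s=\epsilon\rho\}\subset W .
$$
By Lemma \ref{perturb}, for small $\epsilon>0$ this is a closed $4$-manifold with a $G$-invariant symplectic form.

Since $A_\epsilon$ misses the origin, $G$ acts freely on it. It is a copy of the Milnor fiber, so it has the homotopy type of a bouquet of $n-1$ two-spheres, and Euler number $n$. The quotient $A_\epsilon/G$ therefore has Euler number $1$ and no rational homology in degrees $1$, $3$ and $4$. Hence it is a rational homology ball.

It remains to identify $X_\epsilon$ with $X$. Consider the family $X_{\tau^n}$, for $\tau$ in a small disc in $\C$. Near its only singular point it is the holomorphic family $xy=z^n+\tau^n$, which has a simultaneous minimal resolution \cite{Br}. After this resolution we have a smooth proper submersion onto the disc. Its central fiber is $X$, and it is a product away from $W$. So $X_\epsilon$ is diffeomorphic to $X$ by a map which is the identity away from $W$, and we use this map to transport the action and the form.
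\end{proof}

\section{The quotients and their coverings}

\subsection{Chains of spheres in elliptic surfaces}
The configuration in the next lemma is the one used in \cite{FS}. We need it to be holomorphic, with ample canonical class after contraction.

\begin{lemma}\label{elliptic}
For every $n\geq 2$ there is a normal projective surface $Y_0$ with a single singular point $y_0$, of type $\frac{1}{n^2}(1,n-1)$, such that:
\begin{itemize}
\item[(1)] the minimal resolution $Y$ has Euler number $12(n+2)$ and signature $-8(n+2)$, and the exceptional set $E$ is a chain of $n-1$ spheres;
\item[(2)] $K_{Y_0}$ is ample, has Cartier index $n$, and $K_{Y_0}^2=n-1$;
\item[(3)] $Y_0\setminus\{y_0\}$ is simply connected.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N=n+2$. Choose coprime binary forms $a$ and $b$ of degrees $2N$ and $6N$, where $b$ has one zero of order $n-1$ and its other zeros are simple. After multiplying $b$ by a general constant, $4a^3+27b$ has only simple zeros. Let $Y\to\CP^1$ be the relatively minimal elliptic surface with Weierstrass equation
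$$
y^2=x^3+ax^2+b .
$$
Its discriminant is $-b(4a^3+27b)$ up to a constant. So it has a fiber of type $I_{n-1}$, and all its other singular fibers are of type $I_1$. The surface $Y$ is simply connected, with Euler number $12N$ and signature $-8N$. Its canonical class is $K_Y=nF$, where $F$ is the fiber class, and its zero section $E_1$ has square $-N$.

If $n\geq 3$, let $E_2,\dots,E_{n-1}$ be consecutive components of the $I_{n-1}$ fiber, beginning with the one that meets $E_1$. Exactly one component of that fiber is left out. The chain $E=E_1\cup\dots\cup E_{n-1}$ has self-intersections $-(n+2),-2,\dots,-2$. It therefore contracts to a point $y_0$ of type $\frac{1}{n^2}(1,n-1)$, and the resulting surface $Y_0$ is projective because this singularity is rational. This proves (1).

The class
$$
P=K_Y+\sum_{i=1}^{n-1}\frac{n-i}{n}\,E_i
$$
is orthogonal to every $E_i$, so it is the pullback of $K_{Y_0}$. Its coefficients show that the index is $n$, and $P^2=P\cdot K_Y=n-1$. An irreducible curve not contained in $E$ either has positive intersection with $F$, or lies in a fiber and meets $E$. In both cases $P$ is positive on it. Now (2) follows from Nakai's criterion.

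Finally, $\pi_1(Y\setminus E)$ is normally generated by the meridians of the $E_i$. In the lens space which bounds a neighborhood of $E$, these are all powers of the meridian of the end sphere $E_1$. An $I_1$ fiber is an immersed sphere which meets $E$ in a single transverse point of $E_1$. So that meridian is trivial in $Y\setminus E$, and (3) follows.
\end{proof}

Write $K=K_{Y_0}$. Let $m\equiv 1\pmod n$ be so large that $nmK$ is very ample, and let $B\in|nmK|$ be a smooth connected curve missing $y_0$. The equation of $B$ defines a cyclic covering
$$
\pi:X_0=\operatorname{Spec}\bigoplus_{i=0}^{n-1}\cO_{Y_0}(-imK)\longrightarrow Y_0
$$
with group $G=\Z_n$. It is totally ramified along $B$, and unramified away from $B$ and $y_0$. Thus the resolution of $X_0/G$ is $Y$, with branch configuration $D=B\sqcup E$.

\begin{lemma}\label{cyclic}
The $G$-surface $X_0$ satisfies the hypotheses of Lemma \ref{smoothing}. Its minimal resolution $X$ is a simply connected minimal surface of general type.
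\end{lemma}

\begin{proof}
Since $B$ is smooth, $X_0$ is smooth away from $\pi^{-1}(y_0)$. The local class of $mK$ at $y_0$ has order exactly $n$, so over a punctured neighborhood of $y_0$ the covering is connected. The local fundamental group is $\Z_{n^2}$, which has only one subgroup of index $n$. Hence near $y_0$ the covering is the one described after \eqref{local}.

The class $K_{X_0}=\pi^*\big((1+(n-1)m)K\big)$ is ample, and the resolution of an $A_{n-1}$ point is crepant. So $X$ is minimal and of general type.

For the fundamental group we use a theorem of Nori (\cite{No}, Proposition 3.27): if $B$ is a smooth connected curve of positive square on a smooth projective surface $Y$, and $E$ is a curve transverse to $B$, then the kernel of $\pi_1(Y\setminus(B\cup E))\to\pi_1(Y\setminus E)$ is abelian. By Lemma \ref{elliptic}(3), this kernel is the whole group. It is normally generated by a meridian $\mu$ of $B$, so it is cyclic with generator $\mu$. The covering corresponds to the subgroup generated by $\mu^n$, which is a meridian of the ramification curve. Therefore $X_0\setminus\pi^{-1}(y_0)$ is simply connected, and so is $X$.
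\end{proof}

\subsection{Fibrations induced by smooth maps}
Let $Z$ be a smooth projective surface with a K\"ahler form $\omega_Z$, and let $\varphi:Z\to\CP^1$ be a surjective holomorphic map with connected fibers. Choose the coordinate $w$ on $\CP^1$ so that all critical values lie in the interior of the disc $\Delta=\{|w|\geq 1\}\cup\{\infty\}$.

Let $\Sigma$ be a closed, connected, oriented surface. A smooth map $f:\Sigma\to\CP^1$ is {\it admissible of degree} $d\geq 1$ if $f^{-1}(\Delta)$ consists of $d$ disjoint discs, each mapped onto $\Delta$ by an orientation-preserving diffeomorphism. Every $\Sigma$ has an admissible map of degree one, obtained by collapsing the complement of a disc. An admissible map is transverse to $\varphi$, so
$$
Z_f=\{(p,z)\in\Sigma\times Z\mid f(p)=\varphi(z)\}
$$
is a closed $4$-manifold. Fix an area form $\omega_\Sigma$ and put $\Omega_\lambda=\lambda\omega_\Sigma+\omega_Z$.

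\begin{lemma}\label{base}
Let $f$ be admissible of degree $d$, and let $\lambda$ be sufficiently large.
\begin{itemize}
\item[(1)] $\Omega_\lambda$ restricts to a symplectic form on $Z_f$.
\item[(2)] If $d\geq 2$, then $(Z_f,\Omega_\lambda)$ is symplectomorphic to $(Z_{f'},\Omega_\lambda)$, where $f'$ is admissible and is holomorphic for some complex structure on $\Sigma$. The latter is a projective surface with a K\"ahler form.
\end{itemize}
\end{lemma}

\begin{proof}
Over each disc of $f^{-1}(\Delta)$, the manifold $Z_f$ is a copy of $\varphi^{-1}(\Delta)$. There $\Omega_\lambda$ is the sum of $\omega_Z$ and the pullback of an area form on $\Delta$, so it is K\"ahler for every $\lambda>0$. Over the closure of the rest of $\Sigma$, the projection $Z_f\to\Sigma$ is a fiber bundle and $\omega_Z$ is positive on its fibers. By Thurston's argument \cite{Th}, $\Omega_\lambda$ is nondegenerate there for large $\lambda$. This proves (1), and $\lambda$ can be chosen uniformly in a compact family of admissible maps.

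If $d\geq 2$, then $\Sigma$ admits a $d$-fold branched covering $f'$ of $\CP^1$. After a M\"obius transformation its branch values lie outside $\Delta$, so $f'$ is admissible. Any two orientation-preserving embeddings of $d$ disjoint discs in $\Sigma$ differ by an ambient isotopy. So, after composing $f'$ with a diffeomorphism, we may assume that $f'^{-1}(\Delta)=f^{-1}(\Delta)$ and that $f'=f$ on this set.

Give $\Sigma$ the complex structure for which $f'$ is holomorphic. Then $\Omega_\lambda$ is a K\"ahler form on $\Sigma\times Z$, and $Z_{f'}$ is a complex submanifold. Define $f_t=f$ on $f^{-1}(\Delta)$, and $f_t=(1-t)f+tf'$ elsewhere. Since the disc $\{|w|<1\}$ is convex, $f_t$ is a smooth family of admissible maps. Hence $Z_{f_t}$ is an isotopy of symplectic submanifolds for large $\lambda$, and (2) follows from Moser's theorem.
\end{proof}

In degree one the conclusion of (2) can fail, even up to homotopy.

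\begin{lemma}\label{noncomplex}
Let $S=C_1\times C_2$ be a product of curves of genus at least $2$. Let $\varphi:Z\to\CP^1$ be obtained by blowing up the base points of a Lefschetz pencil of hyperplane sections of $S$. If $\Sigma$ has positive genus and $f$ is admissible of degree one, then $Z_f$ is not homotopy equivalent to any complex surface.
\end{lemma}

\begin{proof}
Let $F$ be a smooth fiber. The exceptional curves are sections of $\varphi$, so $\pi_1(S)=\pi_1(Z)$ is the quotient of $\pi_1(F)$ by the vanishing cycles. The Lefschetz fibration $Z_f\to\Sigma$ has the same vanishing cycles, and the sequence $\pi_1(F)\to\pi_1(Z_f)\to\pi_1(\Sigma)\to 1$ is exact. It follows that the projections to $\Sigma$ and $S$ induce an isomorphism
$$
\pi_1(Z_f)\cong\pi_1(\Sigma)\times\pi_1(C_1)\times\pi_1(C_2).
$$
Moreover, the map $Z_f\to Z\to S$ has degree one.

Suppose that a complex surface $Y'$ is homotopy equivalent to $Z_f$. Its first Betti number is even, so it is K\"ahler. We use the Siu--Beauville theorem in the form given by Catanese \cite{Cat}: an epimorphism with finitely generated kernel from the fundamental group of a compact K\"ahler manifold onto a surface group of genus at least $2$ is induced by a holomorphic map onto a curve of that genus. Applied to the two projections onto $\pi_1(C_i)$, it yields a holomorphic map $\psi:Y'\to C_1'\times C_2'$.

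The target is aspherical, so $\psi$ agrees with $Z_f\to S$ up to homotopy equivalences of the source and target. Hence $\psi$ has degree $\pm1$. Being holomorphic, it is then bimeromorphic, and it induces an isomorphism of fundamental groups. But the kernel of $\psi_*$ is $\pi_1(\Sigma)\neq 1$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{t1}:}

\vspace{1.5mm}

Let $X$ be the surface of Lemma \ref{cyclic}, with the symplectic $\Z_n$-action given by Lemma \ref{smoothing}. The action is free near the exceptional curves. It is therefore simple, and its fixed-point set is the ramification curve over $B$.

The quotient is obtained from $Y$ by replacing a neighborhood of $E$, which has Euler number $n$ and signature $-(n-1)$, with a rational homology ball. Hence
$$
e=12(n+2)-(n-1),\qquad \sigma=-8(n+2)+(n-1),
$$
so that $c=n-1$ and $\chi=n+2$. The surgery does not affect a neighborhood of $B$. Computing in $Y_0$, where $B\in|nmK|$, we find
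$$
B^2=(nm)^2(n-1),\qquad k=K\cdot B=nm(n-1).
$$
Thus $k^2=cB^2$, and $c=n-1<2n-2=2\chi-6$. So \eqref{obs} holds, and Proposition \ref{obstruction} gives both non-existence statements.

By \eqref{cover}, the Euler number of $X$ tends to infinity with $m$. We therefore obtain infinitely many homeomorphism types. \qed

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{t2}:}

\vspace{1.5mm}

(1) The double covers in question form a connected family. By Moser's theorem, it suffices to treat one of them with one K\"ahler form in the given class.

Write $x=(x_0,x_1,x_2)$ and $p(x)=x_0^{12}+x_1^{12}+x_2^{12}$, and let
$$
V=\{z^2=u^{12}+p(x)\}\subset\mathbb{P}(1,1,1,1,6)
$$
be the double cover of $\CP^3$ branched along the Fermat surface. Let $G=\Z_4$ be generated by $\gamma:u\mapsto iu$, and fix an invariant K\"ahler form on $V$ whose class is a multiple of $c_1(\cO(1))$. Choose a quadratic form $q(x)$ defining a smooth conic transverse to the plane curve $\{p=0\}$, and regard $q$ as an invariant section of $\cO(2)$ on $V$.

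Its zero set is the double cover of a quadric cone, branched along a smooth curve which misses the vertex. So it is singular only at the two nodes $p_\pm=[0:0:0:1:\pm1]$. These are exchanged by $\gamma$. The fixed-point set of $\gamma^2$ in $V$ is $\{u=0\}\cup\{p_+,p_-\}$.

Let $\rho_+$ be a $\gamma^2$-invariant function, equal to $1$ near $p_+$ and supported in a small neighborhood of $p_+$ on which $uz\neq0$. Put $\rho_-=\rho_+\circ\gamma$. Since $\gamma^*u^2=-u^2$, the section
$$
h_0=(\rho_+-\rho_-)\,u^2
$$
of $\cO(2)$ is $G$-invariant. We join it to the holomorphic section $h_1=u^2$ in two steps. First rotate the coefficient of $\rho_-$ from $-1$ to $1$ along the unit circle. Then interpolate linearly from $(\rho_++\rho_-)u^2$ to $u^2$. This path satisfies the hypotheses of Lemma \ref{perturb}.

Hence, for small $\epsilon$, the $G$-invariant submanifold $M=\{q=\epsilon h_0\}$ is symplectic, and it is symplectomorphic to the smooth complex surface $X=\{q=\epsilon u^2\}$. The latter is the double cover of a smooth quadric, branched along a smooth curve of bidegree $(12,12)$. Writing $H$ for the class of $\cO(1)$, we have
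$$
K_X=4H,\qquad H^2=4,\qquad e(X)=248,\qquad \sigma(X)=-144 .
$$

The submanifold $M$ misses $p_\pm$. It meets $\{u=0\}$ in the curve $R$ which is the double cover of the conic branched at $24$ points. So the action on $M$ is simple, with $g=11$ and $R^2=H^2=4$. Thus $B^2=16$ and $k=4$. From \eqref{cover} we get $e=47$ and $\sigma=-31$, that is, $c=1$ and $\chi=4$. So \eqref{obs} holds, and Proposition \ref{obstruction} applies.

\vspace{1.5mm}

(2) Again it suffices to treat one surface. Let $V'=\{v^{12}=u^{12}+p(x)\}\subset\CP^4$, and let $\Z_4\times\Z_6$ act by multiplying $u$ and $v$ by roots of unity. Setting $z=v^6$ identifies $V'/\Z_6$ with $V$. The quotient map is unramified over the supports of $\rho_\pm$, and the zero set of $q$ in $V'$ is singular only over $p_\pm$.

Apply Lemma \ref{perturb} to $q$ and to the pullbacks of the sections $h_t$. For small $\epsilon$, the preimage $M'\subset V'$ of $M$ is an invariant symplectic submanifold for the Fubini--Study form. It is symplectomorphic to the smooth complete intersection $V'\cap\{q=\epsilon u^2\}$.

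The subgroup $\Z_6$ fixes the curve $M'\cap\{v=0\}$, acts freely elsewhere, and has quotient $M$. Suppose that the action of $\Z_4\times\Z_6$ on $M'$ were conjugate to a holomorphic action. Dividing the latter by $\Z_6$ would give a smooth complex surface with a holomorphic $\Z_4$-action conjugate to the action on $M$. This contradicts (1). \qed

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{t3}:}

\vspace{1.5mm}

Let $Z$ be as in Lemma \ref{noncomplex}. Choose a surface $\Sigma$ of genus at least $2$ with a connected, regular, unramified $G$-covering $\tilde\Sigma\to\Sigma$. Let $f:\Sigma\to\CP^1$ be admissible of degree one. For a subgroup $H\subset G$, the composition
$$
f_H:\tilde\Sigma/H\to\Sigma\to\CP^1
$$
is admissible of degree $[G:H]$. Give all these surfaces the area forms pulled back from $\Sigma$, and take $\lambda$ so large that Lemma \ref{base} holds for every $f_H$.

Let $X=Z_{f_{\{1\}}}\subset\tilde\Sigma\times Z$, with the form $\omega=\Omega_\lambda$. The group $G$ acts on $X$ through the first factor, freely and symplectically, and $X/H=Z_{f_H}$. By Lemma \ref{noncomplex}, $X/G=Z_f$ is not homotopy equivalent to a complex surface.

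If $H$ is a proper subgroup, then $f_H$ has degree at least $2$. By Lemma \ref{base}(2), the symplectic manifold $X/H$ has a compatible complex structure, and this lifts to an $H$-invariant one on $(X,\omega)$. In particular, for $H=\{1\}$ we see that $X$ is a projective surface and $\omega$ is a K\"ahler form.

This surface maps holomorphically onto $S$, so it is of general type. It fibers over a curve of genus at least $2$, and its fibers embed in $S$. So it contains no rational curves, and it is minimal. \qed

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{t4}:}

\vspace{1.5mm}

Let $\varphi:Z\to X_1(5)=\CP^1$ be the elliptic modular surface for $\Gamma_1(5)$. Its singular fibers are of types $I_5,I_5,I_1,I_1$. Translation by the tautological section of order $5$ defines an action of $G=\Z_5$ on $Z$, and we take $\omega_Z$ to be invariant.

Let $f:T^2\to\CP^1$ be admissible of degree one, and put $X=Z_f$. The group acts on $X$ through $Z$, symplectically by Lemma \ref{base}(1). The projection $X\to T^2$ is a relatively minimal genus one Lefschetz fibration with $12$ critical points. By Matsumoto \cite{Mat}, the total space of such a fibration is determined up to diffeomorphism by the genus of the base and the (nonzero) number of critical points. So $X$ is diffeomorphic to the elliptic surface defined by a general Weierstrass equation over an elliptic curve, with fundamental line bundle of degree one. That surface is projective, with Kodaira dimension $1$, Euler number $12$, signature $-8$ and $b_1=2$. Note that $G$ acts trivially on $H^1(X)=H^1(T^2)$, and that it fixes the nodes of the $I_1$ fibers.

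Suppose that $G$ preserves a complex structure $J$ on $X$. Then $J$ induces the given orientation, since otherwise $c_1^2=48>3c_2$, which is impossible as in Lemma \ref{numerical}. The Kodaira dimension is a diffeomorphism invariant \cite{FM}, so $(X,J)$ has Kodaira dimension $1$. It is minimal because $c_1^2=0$.

Its elliptic fibration $X\to C$ is unique, hence $G$-equivariant. As $\chi(\cO_X)=1>0$, we have $H^1(X)=H^1(C)$, so $C$ has genus one. The group acts trivially on $H^1(C)$ and fixes a point of $C$, so it acts trivially on $C$. An automorphism of order $5$ of a genus one curve is a translation. Hence the Jacobian fibration, which also has Euler number $12$, has a section of order $5$.

The Jacobian fibration is therefore the minimal model of the pullback of $Z$ under a holomorphic map $C\to X_1(5)$, of some degree $d\geq0$. Since all singular fibers of $Z$ are of type $I_r$, this pullback has Euler number $12d$. Thus $d=1$, which is impossible for a map from a curve of genus one to $\CP^1$. \qed

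\end{document}
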